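\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}_h}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Bohr--Sommerfeld rule for fractional operators]{The Bohr--Sommerfeld rule for fractional Schr\"odinger operators on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laskin predicted the spectrum of the fractional oscillator $(-d^2/dx^2)^{\alpha/2}+|x|^{\beta}$ by a formal use of the Bohr--Sommerfeld rule. The validity of this rule for non-local operators was later questioned by Jeng, Xu, Hawkins and Schwarz. We prove Laskin's formula for all $\alpha,\beta>0$, with the exact labelling of the eigenvalues and a polynomially small error. It is a special case of a quantization rule for single-well operators $T(hD)+V(x)$ in which both $T$ and $V$ may have a cusp. For the fractional Laplacian of order $\alpha<1$ we also compute the next term. It has order $h^{\alpha}$, alternates in sign, and is proportional to the jump intensity of the stable process between the two turning points. As consequences we obtain a Weyl law with optimal remainder and the simplicity of all large eigenvalues of the oscillator. The proof factorizes the symbol at its two classical momenta, and uses neither pseudodifferential calculus nor quasimodes.
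\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\alpha,\beta>0$, let $D=-i\,d/dx$, and consider on $L^2(\R)$ the fractional oscillator
\[
H_{\alpha,\beta}=|D|^{\alpha}+|x|^{\beta}.
\]
Its spectrum consists of eigenvalues $E_0\leq E_1\leq\cdots$, which we repeat according to multiplicity. For $\alpha\leq2$, the operator $-H_{\alpha,\beta}$ generates the symmetric $\alpha$-stable process killed at rate $|x|^{\beta}$. For $\alpha=1$ it describes a confined massless relativistic particle. Laskin \cite[Section 4.2]{Laskin} applied the Bohr--Sommerfeld rule to the symbol $|\xi|^{\alpha}+|x|^{\beta}$ and arrived at
\begin{equation}\label{eq:laskin}
\ell\,E_n^{1/\kappa}\approx n+\frac12,\qquad
\kappa=\frac{\alpha\beta}{\alpha+\beta},\quad
\ell=\frac{2\,\Gamma(1+\frac1\alpha)\Gamma(1+\frac1\beta)}{\pi\,\Gamma(1+\frac1\alpha+\frac1\beta)}.
\end{equation}
Jeng, Xu, Hawkins and Schwarz \cite[Section IV]{JXHS} objected that this derivation ignores non-locality. They observed that it can be justified for $\beta=2$, where the Fourier transform gives an ordinary Schr\"odinger equation, and they left open whether it is valid for any other potential. In the same direction, Frank \cite[Section 3.2]{Frank} points out the lack of sharp remainder estimates and of subleading terms in Weyl's law for fractional Schr\"odinger operators. The constant $\frac12$ is indeed not automatic. For the fractional Laplacian on an interval, Kwa\'snicki \cite{Kwasnicki} showed that it must be replaced by $\frac12+\frac\alpha4$.

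As far as we know, \eqref{eq:laskin} has only been established in cases that reduce to a differential equation. These include the second order operators, see e.g.~\cite{FN}, the operators with $\alpha$ and $\beta$ even integers \cite{HR82}, and the cases $\alpha=1$, $\beta\in\{2,4\}$, solved with special functions by L\H{o}rinczi and Ma{\l}ecki \cite{LM} and by Durugo and L\H{o}rinczi \cite{DL}. The general theory of Bohr--Sommerfeld rules \cite{HR84,CdV} requires a smooth symbol, whereas every classical orbit of $H_{\alpha,\beta}$ crosses the singular lines $\xi=0$ and $x=0$. Rounding off the symbol does not help directly. In semiclassical units, doing so at a scale $r\geq h$ perturbs the operator by $r^{\alpha}$, which for $\alpha<1$ is much larger than the level spacing $h$.

In this paper we prove \eqref{eq:laskin} for all $\alpha,\beta>0$, and its analogue for general single wells. We work with a true eigenfunction instead of building approximate ones. Dividing the symbol by a linear factor at each of the two classical momenta produces two amplitudes, each of which obeys a first order equation with an integrable error. Following the amplitudes around the orbit gives the rule modulo integers, and a deformation to the harmonic oscillator identifies the integer.

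We now describe the operators that we treat. For $\nu\in(0,1)$, let $\W_\nu$ be the set of continuous functions $W:\R\to[0,\infty)$ which are smooth away from $0$, tend to $\infty$ at $\pm\infty$, and satisfy $W(0)=0$, $xW'(x)>0$ for $x\neq0$ and, for every $j\geq0$,
\begin{equation}\label{eq:class}
|W^{(j)}(x)|\leq
\begin{cases}
C_j|x|^{\nu-j}, & 0<|x|\leq1,\\
C_jW(x)|x|^{-j}, & |x|\geq1.
\end{cases}
\end{equation}
These classes are convex, they decrease with $\nu$, and their elements grow at most polynomially. The class $\W_\nu$ contains $|x|^{\beta}$ for $\beta\geq\nu$, as well as $\sqrt{1+x^2}-1$ and $\log(1+x^2)$. No symmetry is assumed. For $T,V\in\W_\nu$ and $h>0$, let
\[
H_h=T(hD)+V(x)
\]
be the self-adjoint operator with quadratic form $\int T|\F w|^2+\int V|w|^2$, where $\F w(\xi)=(2\pi h)^{-1/2}\int e^{-ix\xi/h}w(x)dx$. Its resolvent is compact by \cite[Theorem XIII.65]{RS}, and we write $E_0(h)\leq E_1(h)\leq\cdots$ for its eigenvalues. For $\lambda>0$, we denote by $k_-(\lambda)<0<k_+(\lambda)$ the solutions of $T=\lambda$ and by $y_-(\lambda)<0<y_+(\lambda)$ the solutions of $V=\lambda$. Finally, we set
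\[
A(E)=\operatorname{area}\{(x,\xi):T(\xi)+V(x)\leq E\},\qquad
c_\alpha=\frac{\Gamma(1+\alpha)}{\pi}\sin\frac{\pi\alpha}{2}.
\]

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$. The following hold as $h\to0$, uniformly over the integers $n$ with $\delta\leq hn\leq1/\delta$.
\begin{enumerate}
\item If $T,V\in\W_\nu$, then
\begin{equation}\label{eq:BS}
\frac{A(E_n(h))}{2\pi h}=n+\frac12+O(h^{\nu}).
\end{equation}
\item Let $T(\xi)=|\xi|^{\alpha}$ with $\alpha\in(0,1)$. Assume either that $V\in\W_\omega$ for some $\omega>\alpha$, and put $d=1$, or that $V(x)=|x|^{\alpha}$, and put $d=2$. Then, with $y_\pm=y_\pm(E_n(h))$,
\begin{equation}\label{eq:BS2}
\frac{A(E_n(h))}{2\pi h}=n+\frac12-
\frac{(-1)^n\,2d\,c_\alpha\,h^{\alpha}}{(y_+-y_-)^{1+\alpha}\,|V'(y_+)V'(y_-)|^{1/2}}+o(h^{\alpha}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Item (2) shows that the exponent in \eqref{eq:BS} cannot be improved, even when $V$ is smooth. For smooth symbols the error is $O(h)$.
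\item The L\'evy density of the symmetric $\alpha$-stable process is $c_\alpha|y|^{-1-\alpha}$. The correction in \eqref{eq:BS2} thus accounts for a single jump from one turning point to the other. Zhang \cite{Zhang} recently found an alternating term, of a different order, for the fractional Laplacian on an interval.
\item In momentum space this jump is a weak reflection at the cusp of $T$. For differential operators with a non-smooth potential, such reflections were studied by Berry \cite{Berry} and by Gannot and Wunsch \cite{GW}.
\item Several classical ideas enter the proof. The amplitudes are a non-local version of the variation of constants behind Levinson's theorem \cite{Eastham}. They are estimated in a norm of Agmon and H\"ormander \cite{AH}, and the passage between position and momentum follows Maslov \cite{MF}.
\end{enumerate}
\end{remark}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Its first consequence concerns the counting function $N_h(E)=\#\{n:E_n(h)\leq E\}$. It addresses the question in \cite{Frank} for confining single wells in dimension one; we do not treat higher dimensions or potentials that vanish at infinity.

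\begin{corollary}\label{cor:weyl}
Let $T,V\in\W_\nu$ and let $K\subset(0,\infty)$ be compact. Then
\[
\Big|N_h(E)-\frac{A(E)}{2\pi h}\Big|\leq\frac12+O(h^{\nu}),\qquad E\in K.
\]
For small $h$, every eigenvalue $E_n(h)\in K$ is simple. If moreover $T$ and $V$ are even, its eigenfunction has parity $(-1)^n$.
\end{corollary}

The constant $\frac12$ is optimal, because $N_h$ has unit jumps. Next we return to the fractional oscillator.

\begin{corollary}\label{cor:laskin}
Let $\alpha,\beta>0$, $m=\min(\alpha,\beta)$ and $M=\max(\alpha,\beta)$.
\begin{enumerate}[(i)]
\item For every $\nu\in(0,1)$ with $\nu\leq m$, we have $\ell E_n^{1/\kappa}=n+\frac12+O(n^{-\nu})$.
\item If $m<1$, then, with $d=1$ for $\alpha\neq\beta$ and $d=2$ for $\alpha=\beta$,
\[
\ell E_n^{1/\kappa}=n+\frac12-(-1)^n\,\frac{d\,c_m}{M}\Big(\frac{\ell}{2n}\Big)^{m}+o(n^{-m}).
\]
\item For all large $n$, the eigenvalue $E_n$ is simple and its eigenfunction has parity $(-1)^n$. Moreover $E_{n+1}-E_n\sim\kappa\ell^{-\kappa}n^{\kappa-1}$.
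\item As $t\to0$,
\[
\operatorname{Tr}e^{-tH_{\alpha,\beta}}=\tfrac2\pi\,\Gamma(1+\tfrac1\alpha)\Gamma(1+\tfrac1\beta)\,t^{-1/\kappa}+o(1).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
When $m\geq1$, item (i) gives the error $O(n^{-1+\varepsilon})$ for every $\varepsilon>0$. The first example in Section \ref{sec:ex} shows that the error is not $o(n^{-1})$ in general. Both corollaries are proved in Section \ref{sec:cor}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section $T\in\W_\nu$ and $V\in\W_\omega$, with $\nu,\omega\in(0,1)$, and $\mu=\frac12\min(\nu,\omega)$. We fix a compact interval $K\subset(0,\infty)$ and a normalized eigenfunction $w$ of $H_h$ with eigenvalue $E\in K$. The letters $a,b$ stand for signs, $\jb{x}=(1+x^2)^{1/2}$, and $(f,g)=\int f\bar g$.

The constants in $\lesssim$ and $O(\cdot)$ do not depend on $w$, on $E$ or on the small parameter $h$. They also stay bounded when $T,V$ are replaced by
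\begin{equation}\label{eq:path}
T_t(\xi)=(1-t)T(\xi)+t\xi^2,\quad V_t(x)=(1-t)V(x)+tx^2,\qquad t\in[0,1].
\end{equation}
Indeed, we use only three properties, all uniform in $t$: the bounds \eqref{eq:class}, the divergence at infinity, and positive lower bounds for the functions and for the moduli of their first derivatives on compact subsets of $\R\setminus\{0\}$.

\subsection{The amplitudes of an eigenfunction}\label{sec:amp}

Let
\[
J=\{V\leq 3E/4\},\qquad F_a=\{x:\ ax>0,\ E/3<V(x)<2E/3\},
\]
and define the phases and the classical amplitudes
\[
S_b(x)=\int_0^xk_b(E-V(s))\,ds,\qquad m_b(x)=\big|T'\big(k_b(E-V(x))\big)\big|^{-1/2}.
\]
The aim of this subsection is the following statement.

\begin{proposition}\label{prop:amp}
For small $h$ there are four complex numbers $Z_{a,b}=O(1)$ with the following properties.
\begin{enumerate}[(a)]
\item $Z_{+,b}-Z_{-,b}=O(h^{\omega})$.
\item $\|w\|_{L^2(J)}\lesssim\max|Z_{a,b}|+h^{\mu}$.
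\item For real $f\in C_c^\infty(F_a)$, uniformly when the derivatives of $f$ stay bounded,
\[
\big(w,fe^{iS_b/h}\big)=Z_{a,b}\int fm_b\,dx+O(h).
\]
\end{enumerate}
\end{proposition}

We rescale by setting $u(x)=h^{1/2}w(hx)$ and $v(x)=V(hx)$. Then $\|u\|_2=1$ and, in the sense of tempered distributions,
\begin{equation}\label{eq:eig}
T(D)u+vu=Eu.
\end{equation}
The interval $I=h^{-1}J$ extends to a distance of order $1/h$ on both sides of $0$, and on it $\lambda(x)=E-v(x)$ stays in a fixed compact subset of $(0,\infty)$. We use the norm $\|u\|_*=\sup_{r\geq1}r^{-1/2}\|u\|_{L^2(-r,r)}$ and the two averages
\[
U=\jb{\cdot}^{-2}*|u|,\qquad \tilde U=\big(|\cdot|^{\mu-1}\jb{\cdot}^{-\nu}\big)*|u|.
\]

\begin{lemma}\label{lem:norm}
The functions $U$ and $\tilde U$ are $O(1)$ in $L^2(\R)$ and $O(\|u\|_*)$ in the norm $\|\cdot\|_*$. Moreover, for $r\geq1$,
\[
\sup_{|x|\leq r}U(x)\lesssim r\|u\|_*,\qquad
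\int_{|x|>r}|x|^{\omega-2}U(x)\,dx\lesssim r^{\omega-1}\|u\|_*.
\]
\end{lemma}

\begin{proof}
Both kernels are integrable and are $O(|x|^{-1-\varepsilon})$ at infinity for some $\varepsilon>0$. Young's inequality gives the first claim. Next, $\int_{-r}^r|u|\lesssim r\|u\|_*$ for $r\geq1$. Summing over dyadic intervals, the part of $u$ outside $(-2r,2r)$ contributes $O(\|u\|_*)$ to $U$ and $\tilde U$ at each point of $(-r,r)$. The part inside contributes $O(r^{1/2}\|u\|_*)$ in $L^2$, and $O(r\|u\|_*)$ to $\sup U$. Finally, $\int_{-r}^rU\lesssim r\|u\|_*$, and another dyadic sum gives the last bound, since $\omega<1$.
\end{proof}

For a family of symbols $f_\lambda(\xi)$, write $\check f_\lambda(y)=(2\pi)^{-1}\int e^{iy\xi}f_\lambda(\xi)d\xi$ and
\[
\Op[f](x)=\int\check f_{\lambda(x)}(x-y)\,u(y)\,dy,\qquad x\in I.
\]
Fix a real $\chi_b\in C_c^\infty(\{b\xi>0\})$ which equals $1$ near all the points $k_b(\lambda)$ that occur. We call $f$ \emph{admissible} if the $f_\lambda$ are supported in $\operatorname{supp}\chi_b$ and their $\xi$-derivatives are bounded uniformly in $\lambda$. In that case $|\Op[f]|\lesssim U$. Testing \eqref{eq:eig} against the Schwartz function $\check f_{\lambda(x)}(x-\cdot)$ also gives
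\begin{equation}\label{eq:key}
\Op[(T-\lambda)f](x)=\int\check f_{\lambda(x)}(x-y)\big(v(x)-v(y)\big)u(y)\,dy.
\end{equation}

Put $e(x)=h^{\omega}|x|^{\omega-1}\jb{x}^{-1}$. There is an $L$ such that, for $x\in I\setminus\{0\}$ and $y\in\R$,
\begin{equation}\label{eq:taylor}
\begin{gathered}
|v'(x)|\lesssim h^{\omega}|x|^{\omega-1},\qquad
|v(y)-v(x)|\lesssim h^{\omega}\jb{x}^{\omega-1}\jb{x-y}^L,\\
|v(y)-v(x)-v'(x)(y-x)|\lesssim e(x)\jb{x-y}^L.
\end{gathered}
\end{equation}
The first bound is \eqref{eq:class}. The other two follow from Taylor's formula when $|x|\geq1$ and $|x-y|\leq|x|/2$. In the remaining case $\jb{x}+\jb{y}\lesssim\jb{x-y}$, and it suffices to bound each term separately, using that $v(y)\lesssim h^{\omega}\jb{y}^{L'}$ for some $L'$.

On $\operatorname{supp}\chi_b$, the function $T-\lambda$ has only the simple zero $k_b(\lambda)$. So if $f$ is admissible and $f_\lambda(k_b(\lambda))=0$ for all $\lambda$, then $f/(T-\lambda)$ is admissible. By \eqref{eq:key} and \eqref{eq:taylor}, such a symbol satisfies
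\begin{equation}\label{eq:off}
|\Op[f](x)|\lesssim h^{\omega}\jb{x}^{\omega-1}U(x).
\end{equation}

We now factorize $T-\lambda$ at the momentum $k=k_b(\lambda)$, by setting
\[
q^b_\lambda(\xi)=\chi_b(\xi)\,\frac{T(\xi)-\lambda}{T'(k)\,(\xi-k)}.
\]
This symbol is admissible, it is smooth in $\lambda$, and $q^b_\lambda(k)=1$. The amplitudes $z_b$ on $I$ and the numbers $Z_{a,b}$ are defined by
\begin{equation}\label{eq:z}
\Op[q^b](x)=h^{1/2}z_b(x)\,m_b(hx)\,e^{iS_b(hx)/h},\qquad Z_{a,b}=z_b\big(y_a(E/2)/h\big).
\end{equation}

\begin{lemma}\label{lem:transport}
The function $z_b$ is absolutely continuous on $I$. There is an admissible symbol $p$, continuous in $\lambda$ and vanishing at $\xi=k_b(\lambda)$, such that, for $x\neq0$ and with $k=k_b(\lambda(x))$,
\begin{equation}\label{eq:ode}
z_b'=h^{-1/2}|T'(k)|^{1/2}e^{-iS_b(hx)/h}\Big(\frac{i}{T'(k)}\Op[(T-\lambda)\chi_b]-v'\Op[p]\Big).
\end{equation}
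Moreover, $|z_b'|\lesssim h^{-1/2}eU$.
\end{lemma}

\begin{proof}
Write $q=q^b$. The function $q_\lambda(D)u(x)$ is smooth in $(x,\lambda)$ and $v$ is absolutely continuous, which gives the first claim. Since $(\xi-k)q=\chi_b(T-\lambda)/T'(k)$, we have
\[
\frac{d}{dx}\Op[q]=ik\Op[q]+\frac{i}{T'(k)}\Op[(T-\lambda)\chi_b]-v'\Op[\partial_\lambda q].
\]
Hence \eqref{eq:ode} holds with $p=\partial_\lambda q+\frac12\big(\partial_\lambda\log|T'(k)|\big)q$. Differentiating $q_\lambda(k_b(\lambda))=1$ gives
\[
(\partial_\lambda q)(k)=-k_b'(\lambda)\frac{T''(k)}{2T'(k)}=-\frac12\,\partial_\lambda\log|T'(k)|,
\]
so $p_\lambda(k)=0$. Next, $y\check\chi_b(y)$ is the inverse Fourier transform of $i\chi_b'$. Thus \eqref{eq:key} and \eqref{eq:taylor} yield
\[
\Op[(T-\lambda)\chi_b]=iv'\Op[\chi_b']+O(eU).
\]
Both $\chi_b'$ and $p$ vanish at $k$. By \eqref{eq:off}, the terms $v'\Op[\chi_b']$ and $v'\Op[p]$ are therefore $O((h\jb{x})^{\omega}eU)$, and $h\jb{x}\lesssim1$ on $I$.
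\end{proof}

The next lemma recovers $u$ from its amplitudes. This is where the cusp of $T$ enters.

\begin{lemma}\label{lem:rec}
Almost everywhere on $I$,
\[
\big|u-\Op[q^+]-\Op[q^-]\big|\lesssim h^{\mu}\tilde U+h^{1/2+\nu}.
\]
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\R)$ equal $1$ near $0$. For large $R$, define
\[
r_\lambda(\xi)=\psi(\xi/R)\,\frac{1-q^+_\lambda(\xi)-q^-_\lambda(\xi)}{T(\xi)-\lambda},
\]
so that $\psi(D/R)u-\Op[q^+]-\Op[q^-]=\Op[(T-\lambda)r]$. The numerator vanishes at both zeros of the denominator. Hence, by \eqref{eq:class}, the function $\rho=r_\lambda-r_\lambda(0)\psi$ satisfies
\[
|\rho^{(j)}(\xi)|\lesssim\min(|\xi|^{\nu},1)\,|\xi|^{-j},\qquad j\geq0,
\]
uniformly in $R$ and $\lambda$. Split $\rho$ by a dyadic partition of unity. The piece supported where $|\xi|\asymp2^l$ has an inverse Fourier transform whose $j$th derivative is $O(2^{l(1+j)}\min(2^{l\nu},1)\jb{2^ly}^{-P})$ for every $P$. Summing over $l\in\Z$, we get
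\begin{equation}\label{eq:kernel}
|\check r_\lambda(y)|\lesssim|y|^{-1}\jb{y}^{-\nu},\qquad
|\check r^{(j)}_\lambda(y)|\lesssim|y|^{-1-\nu}\quad\text{for }|y|\geq1.
\end{equation}

Let $s$ be an integer with $T(\xi)\lesssim\jb{\xi}^s$. Then $(T(D)-\lambda)u$ is bounded in the Sobolev space $H^{-s}$, and $\Op[(T-\lambda)r](x)$ is its pairing, for $\lambda=\lambda(x)$, with $\varphi=\check r_{\lambda(x)}(x-\cdot)\in H^s$. Let $\theta(y)=\theta_0(hy)$, where $\theta_0\in C_c^\infty(\R)$ equals $1$ within distance $1$ of $J$. On the support of $1-\theta$ we have $|x-y|\geq1/h$. So \eqref{eq:kernel} gives $\|(1-\theta)\varphi\|_{H^s}\lesssim h^{1/2+\nu}$. By \eqref{eq:eig}, the pairing with the test function $\theta\varphi$ equals
\[
\int\theta(y)\,\check r_{\lambda(x)}(x-y)\big(v(x)-v(y)\big)u(y)\,dy.
\]
Since $V$ is $\mu$-H\"older on compact sets, we have $|v(x)-v(y)|\lesssim h^{\mu}|x-y|^{\mu}$ in this integral, which is thus $O(h^{\mu}\tilde U(x))$. It remains to let $R\to\infty$ along a sequence for which $\psi(D/R)u\to u$ almost everywhere.
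\end{proof}

We also need the Fourier transform of the test functions in Proposition \ref{prop:amp}(c). Let $A_{a,b}$ be the area of the part of $\{T+V\leq E\}$ in the quadrant $\{ax>0,\ b\xi>0\}$, and put
\[
\theta_{a,b}=\frac{A_{a,b}}{h}-\frac\pi4,\qquad
\eta_a(\xi)=y_a(E-T(\xi)),\qquad S_a^*(\xi)=\int_0^{\xi}\eta_a(s)\,ds.
\]
On $\{ax>0,\ V(x)<E\}$ the function $S_b''$ has sign $-ab$, and the inverse of $S_b'$ is $\eta_a$. The function $S_b(\eta_a(\xi))-\xi\eta_a(\xi)$ has derivative $-\eta_a(\xi)$ and tends to $abA_{a,b}$ as $\xi\to0$. The method of stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Hormander} therefore gives, for $f\in C_c^\infty(F_a)$,
\begin{equation}\label{eq:sp}
\F\big(fe^{iS_b/h}\big)(\xi)=e^{iab\,\theta_{a,b}}f^*(\xi)\,e^{-iS_a^*(\xi)/h}+O\big(h\jb{\xi}^{-1}\big).
\end{equation}
Here $f^*=f(\eta_a)|\eta_a'|^{1/2}$ on $\{b\xi>0,\ E/3<T(\xi)<2E/3\}$, and $f^*=0$ elsewhere.

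\begin{proof}[Proof of Proposition \ref{prop:amp}]
Let $N=h^{-1/2}\|u\|_*$, which is finite. By Lemmas \ref{lem:norm} and \ref{lem:transport}, $\int_I|z_b'|\lesssim h^{\omega}N$. Also $|z_b|\lesssim h^{-1/2}U$, with $\|U\|_2\lesssim1$ and $|I|\asymp1/h$, so that $\min_I|z_b|\lesssim1$. Hence $\sup_I|z_b|\lesssim1+h^{\omega}N$. If $r\geq1$ and $(-r,r)\subset I$, Lemmas \ref{lem:norm} and \ref{lem:rec} now give
\[
r^{-1/2}\|u\|_{L^2(-r,r)}\lesssim h^{1/2}(1+h^{\mu}N).
\]
For the other values of $r$ we have $r\gtrsim1/h$, and the same bound follows from $\|u\|_2=1$. Thus $N\lesssim1+h^{\mu}N$. For small $h$, we conclude that
\begin{equation}\label{eq:apriori}
\|u\|_*\lesssim h^{1/2},\qquad \sup_I|z_b|\lesssim1,\qquad \int_I|z_b'|\lesssim h^{\omega}.
\end{equation}
This proves (a), and (b) follows by taking the $L^2(I)$ norm in Lemma \ref{lem:rec}.

On $h^{-1}F_a$ we have $|x|\asymp1/h$, hence $e\lesssim h^2$. Lemma \ref{lem:transport} and the Cauchy--Schwarz inequality show that $z_b=Z_{a,b}+O(h)$ there. On the same set, \eqref{eq:off} applied to $\chi_b-q^b$ gives $\chi_b(D)u=\Op[q^b]+O(hU)$. In the original variable, this means that
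\[
\big\|\chi_b(hD)w-Z_{a,b}\,m_b\,e^{iS_b/h}\big\|_{L^2(F_a)}\lesssim h.
\]
Since $\chi_b=1$ on the support of $f^*$, formula \eqref{eq:sp} shows that $(1-\chi_b(hD))(fe^{iS_b/h})$ is $O(h)$ in $L^2(\R)$. This proves (c).
\end{proof}

\subsection{Proof of item (1)}\label{sec:one}

The function $\F w$ is an eigenfunction of $V(-hD)+T$ with the same eigenvalue $E$. Proposition \ref{prop:amp} applies to it, with the roles of $\nu$ and $\omega$ exchanged, and its phase with momentum of sign $-a$ is $-S_a^*$. We denote by $Z^*_{a,b}$ the amplitude of this phase on the side $b\xi>0$. By (a),
\begin{equation}\label{eq:cross}
Z_{+,b}-Z_{-,b}=O(h^{\omega}),\qquad Z^*_{a,+}-Z^*_{a,-}=O(h^{\nu}).
\end{equation}

Take $f(x)=f_0(V(x)/E)$ for $ax>0$ and $f(x)=0$ otherwise, where $f_0\in C_c^\infty((\frac13,\frac23))$ is fixed, non-negative and non-zero. We compute $(w,fe^{iS_b/h})$ in two ways. The first is (c) for $w$. The second combines Parseval's identity, \eqref{eq:sp} and (c) for $\F w$. We obtain
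\[
Z_{a,b}\int fm_b\,dx=e^{-iab\,\theta_{a,b}}Z^*_{a,b}\int f^*\,|V'(\eta_a)|^{-1/2}d\xi+O(h).
\]
The substitution $x=\eta_a(\xi)$, for which $|\eta_a'|=|T'|/|V'(\eta_a)|$, shows that the two integrals are equal. They are also bounded below. Hence
\begin{equation}\label{eq:match}
Z^*_{a,b}=e^{iab\,\theta_{a,b}}Z_{a,b}+O(h).
\end{equation}

Consider the cycle
\begin{equation}\label{eq:cycle}
\begin{aligned}
Z_{+,+}&\to Z^*_{+,+}\to Z^*_{+,-}\to Z_{+,-}\to Z_{-,-}\\
&\to Z^*_{-,-}\to Z^*_{-,+}\to Z_{-,+}\to Z_{+,+}.
\end{aligned}
\end{equation}
By \eqref{eq:match}, steps $1,3,5,7$ are multiplications by $e^{i\theta_{+,+}}$, $e^{i\theta_{+,-}}$, $e^{i\theta_{-,-}}$, $e^{i\theta_{-,+}}$, up to $O(h)$. By \eqref{eq:cross}, the other four steps change the amplitude by $O(h^{\min(\nu,\omega)})$. In particular, the eight moduli agree up to $o(1)$.

These moduli are bounded below. Indeed, from $\int V|w|^2+\int T|\F w|^2=E$ we get
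\[
\int_{V>3E/4}|w|^2+\int_{T>3E/4}|\F w|^2\leq\frac43.
\]
The integrals over the complementary sets thus add up to at least $\frac23$, and the claim follows from (b). The four angles $\theta_{a,b}$ add up to $A(E)/h-\pi$. Going once around \eqref{eq:cycle}, with $\omega=\nu$, we find that every eigenvalue $E\in K$ satisfies
\begin{equation}\label{eq:mod}
\operatorname{dist}\Big(\frac{A(E)}{2\pi h}-\frac12,\ \Z\Big)\leq Ch^{\nu}.
\end{equation}

It remains to identify the integer. Let $Q_t$, $E_n(h,t)$ and $A_t$ be the quadratic form, the eigenvalues and the area function associated with the pair \eqref{eq:path}. We first check that $E_n(h,t)$ is continuous in $t\in[0,1]$. As $t\to s$ we have $Q_t\geq(1-o(1))Q_s$, so the min--max principle gives lower semicontinuity. Next, every $W\in\W_\nu$ satisfies $1+W(x+y)\lesssim(1+W(x))\jb{y}^L$ for some $L$. Truncation and mollification then show that the Schwartz class is a form core for each $Q_t$. So $E_n(h,t)$ is an infimum, over $(n+1)$-dimensional spaces of Schwartz functions, of continuous functions of $t$. This gives upper semicontinuity.

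The area $A_t(E)$ is continuous in $(t,E)$. It tends to $0$ as $E\to0$ and to $\infty$ as $E\to\infty$, uniformly in $t$. We may therefore choose $K$ so that $E\in K$ whenever $\delta\leq A_t(E)/(2\pi)\leq1+1/\delta$ for some $t$. Let $C$ be the constant in \eqref{eq:mod}, which is uniform in $t$. Take $h<1$ so small that \eqref{eq:mod} holds and $Ch^{\nu}<\frac14$. For $\delta\leq hn\leq1/\delta$, consider the continuous function
\[
G(t)=\frac{A_t(E_n(h,t))}{2\pi h}-n-\frac12.
\]
At $t=1$ we have the harmonic oscillator, for which $E_n(h,1)=(2n+1)h$ and $A_1(E)=\pi E$. Thus $G(1)=0$. Whenever $|G(t)|\leq\frac12$, the eigenvalue $E_n(h,t)$ lies in $K$, and then \eqref{eq:mod} forces $|G(t)|\leq Ch^{\nu}<\frac14$. By continuity $|G(0)|\leq Ch^{\nu}$, which is \eqref{eq:BS}. \qed

\subsection{Proof of item (2)}

We first compute the leading term in Proposition \ref{prop:amp}(a) when the potential is a pure power.

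\begin{lemma}\label{lem:refl}
Let $T\in\W_\nu$ and $V(x)=|x|^{\beta}$ with $\beta\in(0,1)$. Then, uniformly for $E\in K$,
\[
Z_{+,b}-Z_{-,b}=ib\,\gamma(E)\,h^{\beta}Z_{+,-b}+o(h^{\beta}),
\]
where, with $k_\pm=k_\pm(E)$,
\[
\gamma(E)=\frac{2\pi c_\beta}{(k_+-k_-)^{1+\beta}\,|T'(k_+)T'(k_-)|^{1/2}}.
\]
\end{lemma}

\begin{proof}
Here $\omega=\beta$. By compactness, it suffices to consider a sequence $h\to0$ along which the eigenvalue converges to some $E_\infty$ and each $z_b(0)$ converges to some $\zeta_b$. By \eqref{eq:apriori}, $Z_{a,b}\to\zeta_b$. Write $k_b=k_b(E_\infty)$ and $\tau_b=|T'(k_b)|^{-1/2}$. By Lemma \ref{lem:rec} and \eqref{eq:apriori}, the functions $h^{-1/2}u$ are bounded in $\|\cdot\|_*$ and converge in $L^2_{\rm loc}$ to
\[
u_0(x)=\zeta_+\tau_+e^{ik_+x}+\zeta_-\tau_-e^{ik_-x}.
\]
We may thus pass to the limit in their integrals against rapidly decreasing functions.

Divide \eqref{eq:ode} by $h^{\beta}$ and fix $x\neq0$. The term containing $p$ tends to $0$, because $p_{E_\infty}$ vanishes at both $k_+$ and $k_-$. For the other term we use \eqref{eq:key} and the fact that $T'(k_b)$ has sign $b$. We get
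\[
h^{-\beta}z_b'(x)\to ib\,\tau_b\,e^{-ik_bx}g(x),\qquad
g=|x|^{\beta}\chi_b(D)u_0-\chi_b(D)\big(|x|^{\beta}u_0\big).
\]
By Lemmas \ref{lem:norm} and \ref{lem:transport} and \eqref{eq:apriori}, the function $h^{-\beta}z_b'$ is dominated by a multiple of $|x|^{\beta-1}$ on each bounded set, and the integral of its modulus over $I\cap\{|x|>r\}$ is $O(r^{\beta-1})$. Hence $g\in L^1(\R)$ and
\[
h^{-\beta}(Z_{+,b}-Z_{-,b})\to ib\,\tau_b\int e^{-ik_bx}g(x)\,dx.
\]

We have $\chi_b(D)u_0=\zeta_b\tau_be^{ik_bx}$, and $\chi_b=1$ near $k_b$. So, near $k_b$, the Fourier transform of $g$ coincides with that of $-\zeta_{-b}\tau_{-b}|x|^{\beta}e^{ik_{-b}x}$. Away from $\xi=0$, the distribution $\int e^{-ix\xi}|x|^{\beta}dx$ equals $-2\pi c_\beta|\xi|^{-1-\beta}$. Therefore
\[
\int e^{-ik_bx}g(x)\,dx=2\pi c_\beta\,\zeta_{-b}\,\tau_{-b}\,(k_+-k_-)^{-1-\beta},
\]
and the lemma follows.
\end{proof}

Now let $T=|\xi|^{\alpha}$ and $E=E_n(h)$. By item (1), $E$ stays in a compact subset of $(0,\infty)$. We apply Lemma \ref{lem:refl} to $\F w$, for which the potential is $|\xi|^{\alpha}$ and the two momenta are $-y_\pm(E)$. In the notation of Section \ref{sec:one}, it gives
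\begin{equation}\label{eq:reflstar}
\begin{aligned}
Z^*_{+,-}&=Z^*_{+,+}+i\gamma^*h^{\alpha}Z^*_{-,+}+o(h^{\alpha}),\\
Z^*_{-,+}&=Z^*_{-,-}+i\gamma^*h^{\alpha}Z^*_{+,+}+o(h^{\alpha}),
\end{aligned}
\end{equation}
with $\gamma^*=2\pi c_\alpha(y_+-y_-)^{-1-\alpha}|V'(y_+)V'(y_-)|^{-1/2}$. Since $T$ is even, \eqref{eq:BS} gives
\[
\theta_{-,+}+\theta_{+,+}=\frac{A(E)}{2h}-\frac\pi2=\pi n+o(1).
\]
Steps $7$, $8$ and $1$ of \eqref{eq:cycle} then yield $Z^*_{+,+}=(-1)^nZ^*_{-,+}+o(1)$. All amplitudes are bounded below, so \eqref{eq:reflstar} says that steps $2$ and $6$ are both multiplications by
\begin{equation}\label{eq:factor}
1+i(-1)^n\gamma^*h^{\alpha}+o(h^{\alpha}).
\end{equation}

If $V\in\W_\omega$ with $\omega>\alpha$, steps $4$ and $8$ are multiplications by $1+o(h^{\alpha})$, by \eqref{eq:cross}. If $V=|x|^{\alpha}$, Lemma \ref{lem:refl} also applies to $w$, with $\gamma(E)=\gamma^*$. As $V$ is then even, steps $1$ to $3$ give $Z_{+,-}=(-1)^nZ_{+,+}+o(1)$. Hence steps $4$ and $8$ are multiplications by \eqref{eq:factor} as well. In both cases, the full cycle gives
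\[
e^{i(A(E)/h-\pi)}\Big(1+2id(-1)^n\gamma^*h^{\alpha}+o(h^{\alpha})\Big)=1.
\]
Together with \eqref{eq:BS}, which fixes the branch of the logarithm, this is \eqref{eq:BS2}. \qed

\section{Proof of the corollaries and some examples}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:weyl}}
Choose $\delta$ such that $3\delta<A/(2\pi)<1/(3\delta)$ on $K$. By \eqref{eq:BS}, for small $h$, the eigenvalue of index $\lceil2\delta/h\rceil$ lies below $K$ and that of index $\lfloor1/(2\delta h)\rfloor$ lies above $K$. So \eqref{eq:BS} applies to all the indices used below. If $n=N_h(E)$, then $E_{n-1}(h)\leq E<E_n(h)$, and hence
\[
n-\frac12-O(h^{\nu})\leq\frac{A(E)}{2\pi h}\leq n+\frac12+O(h^{\nu}).
\]
Also by \eqref{eq:BS}, eigenvalues with consecutive indices are distinct, which proves simplicity.

Suppose that $T$ and $V$ are even. The eigenfunction of $E_n(h)$ then satisfies $w(-x)=\sigma w(x)$ with $\sigma=\pm1$. Since $S_-(x)=S_+(-x)$, Proposition \ref{prop:amp}(c) gives $Z_{-,-}=\sigma Z_{+,+}+O(h)$. On the other hand $\theta_{+,+}+\theta_{+,-}=\pi n+o(1)$, so the first four steps of \eqref{eq:cycle} give $Z_{-,-}=(-1)^nZ_{+,+}+o(1)$. Therefore $\sigma=(-1)^n$. \qed

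\subsection{Proof of Corollary \ref{cor:laskin}}
The Fourier transform exchanges $\alpha$ and $\beta$ and preserves parity, so we may assume that $\alpha=m$ and $\beta=M$. Take $T=|\xi|^{\alpha}$ and $V=|x|^{\beta}$. A dilation gives $E_n(h)=h^{\kappa}E_n$, and $A(E)=2\pi\ell E^{1/\kappa}$. Hence
\[
\frac{A(E_n(h))}{2\pi h}=\ell E_n^{1/\kappa}.
\]
Item (i) is now \eqref{eq:BS} with $h=1/n$. For the same $h$, we have $E=E_n(h)\to\ell^{-\kappa}$, $y_\pm=\pm E^{1/\beta}$ and $|V'(y_\pm)|=\beta E^{1-1/\beta}$. Inserting these values in \eqref{eq:BS2} gives (ii). Item (iii) follows from (i) and Corollary \ref{cor:weyl}.

For (iv), let $\mathcal N(s)=\#\{n:\ell E_n^{1/\kappa}\leq s\}$ and $\tau=t^{1/\kappa}/\ell$. Then
\[
\operatorname{Tr}e^{-tH_{\alpha,\beta}}=\int_0^{\infty}\mathcal N(s/\tau)\,\kappa s^{\kappa-1}e^{-s^{\kappa}}ds.
\]
By (i), the function $\mathcal N(s)-s$ is bounded and its mean over $[0,R]$ tends to $0$ as $R\to\infty$. It follows that $\int_0^\infty(\mathcal N(s/\tau)-s/\tau)g(s)ds\to0$ as $\tau\to0$, first for step functions $g$ and then for all $g\in L^1$. The trace therefore equals $\Gamma(1+1/\kappa)/\tau+o(1)$, which is the claim. \qed

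\subsection{Three examples}\label{sec:ex}
For $\alpha=1$ and $\beta=2$, the eigenvalues are the negatives of the zeros of $\mathrm{Ai}'$ and $\mathrm{Ai}$, see \cite[Section 3]{LM}. The classical expansions of these zeros give
\[
\frac{4}{3\pi}E_n^{3/2}=n+\frac12-\frac{1}{18\pi^2n}-\frac{(-1)^n}{3\pi^2n}+O(n^{-2}).
\]
So the error in Corollary \ref{cor:laskin}(i) need not be $o(n^{-1})$. Although $m=1$ is not covered by item (ii), the alternating term above is exactly the one obtained by putting $m=1$, $M=2$ in that formula.

For $\alpha=\beta=\frac12$, the operator is non-local in both position and momentum. Here $\ell=1/(3\pi)$, and item (ii) reads
\[
E_n^4=3\pi\Big(n+\frac12\Big)-(-1)^n\sqrt{\frac3n}+o(n^{-1/2}).
\]

Finally, the map $f\mapsto xf(|x|)$ identifies the radial part of $(-\Delta)^{\alpha/2}+|x|^{\beta}$ on $\R^3$ with the odd part of $H_{\alpha,\beta}$. By item (iii), the radial eigenvalues $\mathcal E_0\leq\mathcal E_1\leq\cdots$ satisfy $\mathcal E_j=E_{2j+1}$ for large $j$. For the massless Salpeter operator $\sqrt{-\Delta}+|x|$, this gives
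\[
\mathcal E_j^2=2\pi\Big(j+\frac34\Big)+O(j^{-1+\varepsilon})\qquad\text{for every }\varepsilon>0.
\]

\end{document}
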